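\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}

\title{\bf The value of external controls under strict type I error control: an efficiency bound and a complete class theorem for the average treatment effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
External controls may differ from the patients in a randomized trial in unknown ways. We determine how much they can improve inference on the average treatment effect when the type I error must be controlled for all external data and all potential outcomes. Our main result is that every test with this property, however it borrows, is matched by a cross-fitted regression adjustment that uses the external controls only to predict outcomes. The adjustment needs an arbitrarily small fraction of additional patients and loses arbitrarily little local power, simultaneously for all distributions in the model. There is no condition on the number of covariates, the smoothness of the outcome regression, the external sample size or the bias, and no nuisance function has to be consistently estimable. We identify the corresponding efficiency bound, in which the residual variance of semiparametric theory is replaced by the leave-one-out predictive variance. To attain it, we construct a confidence interval that chooses its predictor from the data and has uniform asymptotic coverage for every learning algorithm.
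\end{abstract}

\section{Introduction}

Supplementing the control arm of a trial with outside data is an old proposal \citep{pocock}. If the two sources share the same conditional outcome mean, pooling lowers the semiparametric variance bound \citep{li}. \citet{gao} drop this assumption by selecting a comparable subset of the external controls. Their guarantees rest on selection consistency. They report some type I error inflation in small trials, and ask for a confidence interval that accounts for the selection without being too conservative. Behind this request is a more basic question: if the type I error must be controlled whatever the external data are, how much can any method gain from them?

The literature offers two partial answers. The first is negative. No power can be gained when the trial admits a uniformly most powerful test \citep{kopp}; see also \citet{chen}. Recent methods therefore bound the bias in advance \citep{kimura} or aim at mean squared error instead \citep{yao}. The second answer is positive. External data can train a predictor for covariate adjustment, and randomization protects the result from their bias \citep{schuler,gagnon}. The variance of such an estimator is governed by the prediction error \citep{wager,wu}. It is not known whether some other use of the external controls, such as selecting, reweighting or pooling them, could be made safe and do better.

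Classical theory does not settle this. It shows that regular asymptotically linear estimators are regression adjustments \citep{robins}, and its bound \citep{hahn} is attained when the outcome regression is estimated consistently. If the trial can do that alone, there is nothing to gain safely from outside data. The case that matters is the opposite one, where the trial is too small to learn the regression. There the classical bound may be out of reach, and good estimators need not be asymptotically linear.

This paper answers the question in that generality. Theorem~\ref{thm:bound} bounds the power of every valid test in terms of the leave-one-out predictive variance of a trial outcome. Theorem~\ref{thm:honest} gives a data-adaptive interval that is uniformly valid for every learning algorithm, and Theorem~\ref{thm:power} shows that it attains the bound. The main result, Theorem~\ref{thm:complete}, involves no prior: every valid test is matched by this procedure with a suitably chosen predictor, at all distributions at once. Thus, under strict error control, external controls are worth exactly their value as training data.

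The closest result we know is due to \citet{spiess}, who represents exactly unbiased estimators as leave-one-out regression adjustments and relates their optimal choice to prediction. Most borrowing methods are not exactly unbiased, and unbiasedness gives no valid test. We assume only asymptotic size control. For the sharp null of no effect on any patient, \citet{zhu} obtain exact randomization tests with selective borrowing, and \citet{katsevich} relate the power of particular randomization tests to prediction error. Our null concerns the average effect and allows arbitrary individual effects, which changes both the bound and the way to attain it.

\section{Methodology}

\subsection{Notation, assumptions, and objectives}

The trial has $n$ patients, indexed by $[n]=\{1,\ldots,n\}$. Patient $i$ has covariates $X_i$, treatment $A_i\in\{0,1\}$ and potential outcomes $Y_i(0),Y_i(1)\in[0,1]$. Let $\cD$ denote all the external data. Both $X_i$ and $\cD$ take values in standard Borel spaces that may change with $n$. Write $W=(\cD,X_1,\ldots,X_n)$, and call $\cP=(W,\{Y_i(0),Y_i(1)\}_{i\le n})$ the population. The estimand is the average effect among the trial patients,
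\[
\bar\tau=n^{-1}\sum_{i=1}^n\{Y_i(1)-Y_i(0)\}.
\]

\begin{assumption}[Randomization]\label{a:rand}
Given $\cP$, the $A_i$ are independent with known probabilities $\pi_i=\pi(X_i)\in[\kappa,1-\kappa]$, where $\kappa>0$. The observed outcome is $Y_i=Y_i(A_i)$.
\end{assumption}

Put $Z_i=A_i-\pi_i$ and $v_i=\pi_i(1-\pi_i)$. Fix $\alpha\in(0,1/2)$ and let $z_\alpha=\Phi^{-1}(1-\alpha)$. A test $\varphi_n$ is any function of $(W,A,Y)$ with values in $[0,1]$. A sequence of tests is \emph{honest} if
\begin{equation}\label{eq:honest}
\limsup_{n\to\infty}\ \sup_{\cP:\,\bar\tau\le0}E(\varphi_n\mid\cP)\le\alpha .
\end{equation}
Honesty relies on the randomization alone. To compare power we need a sampling model, indexed by $\theta\in\Theta_n$.

\begin{assumption}[Local alternatives]\label{a:model}
Under $\theta$, the external data have an arbitrary law. The patients are independent, identically distributed and independent of $\cD$, with an arbitrary covariate law. Given $X=x$, the outcome $Y(a)$ has density
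\[
f_\theta(y\mid x)\,[1+\{a-\pi(x)\}r_\theta(x,y)]
\]
with respect to a fixed nondegenerate probability measure $\nu$ on $[0,1]$. For constants $M$ and $H$, we have $M^{-1}\le f_\theta\le M$ and $|r_\theta|\le Hn^{-1/2}$. Finally, $\tau_\theta=E_\theta\{Y(1)-Y(0)\}\ge0$.
\end{assumption}

Assumption~\ref{a:model} covers binary, ordinal and bounded continuous outcomes. Here $f_\theta$ is the outcome density with the arms pooled, and $f_\theta r_\theta$ is the difference between the two arm densities. The effect may vary arbitrarily with $x$ and $y$. Any relation between the external and trial data, such as comparability of an unknown subset, is expressed through the choice of $\Theta_n$. Given the blinded data $(W,Y)$, the assignment vector has density
\begin{equation}\label{eq:M}
\cM(r)=\prod_i(1+Z_ir_i),\qquad r_i=r_\theta(X_i,Y_i),
\end{equation}
with respect to the design.

Our objectives are to bound the power of honest tests (\S\ref{sec:bound}), to attain the bound (\S\ref{sec:method}), and to show that one procedure matches all honest tests (\S\ref{sec:complete}).

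\subsection{The efficiency bound under arbitrary external bias}\label{sec:bound}

Let $\Pi_n$ be any prior on $\Theta_n$, with the model measurable in $\theta$. The prior serves only to average power. Under the resulting joint law, and for $i\notin S\subset[n]$, let $p_i^S$ be the conditional density of $Y_i$ given $(W,Y_S)$. Denote its mean and variance by $m_i^S$ and $s_i^S$. Define
\begin{equation}\label{eq:envelope}
\sigma_n^2=\frac1n\sum_{i=1}^n\frac{s_i^{[n]\setminus i}}{v_i},
\qquad
\cB_n=E\,\Phi\Big(\frac{n^{1/2}\tau_\theta}{\sigma_n}-z_\alpha\Big).
\end{equation}
By exchangeability, $a_l=E\int(p_i^S)^2d\nu$ depends only on $l=|S|$. This learning curve is nondecreasing and lies in $[1,M]$.

\begin{assumption}[No jump in the learning curve]\label{a:flat}
$\lim_{\epsilon\downarrow0}\limsup_{n}(a_{n-1}-a_{\lfloor(1-\epsilon)n\rfloor})=0$.
\end{assumption}

Assumption~\ref{a:flat} says that a negligible fraction of the outcomes does not change the predictions appreciably. It does not require the predictions to be accurate, and Theorem~\ref{thm:complete} will dispense with it.

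\begin{theorem}\label{thm:bound}
Under Assumptions \ref{a:rand}--\ref{a:flat}, every honest sequence of tests satisfies
\[
\int E_\theta(\varphi_n)\,d\Pi_n(\theta)\le\cB_n+o(1).
\]
\end{theorem}

The external data enter the bound only through the predictive variances in \eqref{eq:envelope}. The proof constructs a least favourable null in which the effect is confined to a hidden random subset of patients. Their individual effects depend on the outcomes of the remaining patients.

\begin{remark}
If $\Pi_n$ is a point mass, then $\sigma_n^2=\sigma_\theta^2+o_p(1)$, where $\sigma_\theta^2=E_\theta\{\var_\theta(Y_1\mid X_1)/v_1\}$ is the trial-only semiparametric bound. A Wald test with smaller asymptotic variance, as in Theorem 3 of \citet{gao}, therefore cannot be honest. For a general prior, $E\sigma_n^2$ exceeds $E\sigma_\theta^2$ by the weighted Bayes risk of estimating the outcome regression. This excess is the only part that external controls can safely remove.
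\end{remark}

\subsection{Honest inference with an arbitrary learner}\label{sec:method}

Theorem~\ref{thm:bound} suggests adjusting for the predictive mean. Cross-fitting \citep{chernozhukov} makes the adjusted estimator unbiased, but does not make its Wald test honest. When the predictions do not converge, the folds can be correlated \citep{jiang}, and an unstable learner can destroy normality. We add a diagnostic that detects both failures.

Fix an integer $K\ge6$, put $\epsilon=1/K$, and split $[n]$ into $K$ folds by residue modulo $K$. Let $I(i)$ be the fold containing $i$. A \emph{learner} consists of a rate $t\in[1-2\epsilon,1-\epsilon]$ and, for each $i$ and each $S\subset[n]\setminus I(i)$, a prediction $g_i(S)\in[0,1]$. The prediction may be any measurable function of $(W,Y_S)$. In particular, it may select or reweight external controls by comparing them with the trial outcomes in $S$.

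For $R\subset[n]$, let $\widehat m_i(R)$ be the average of $g_i(S)$ when $S$ retains each element of $R\setminus I(i)$ independently with probability $t$. Set
\[
U_i(R)=\frac{Z_i\{Y_i-\widehat m_i(R)\}}{n^{1/2}v_i},\qquad
T(R)=\sum_{i\in R}U_i(R),\qquad V(R)=\sum_{i\in R}U_i(R)^2 .
\]
The effect of deleting one patient is measured by
\[
\Gamma(R)=\sum_{j\in R}U_j(R)\{T(R)-T(R\setminus j)\},\qquad
D_{ij}(R)=\widehat m_i(R)-\widehat m_i(R\setminus j),
\]
and the diagnostic is
\[
\Delta(R)=\min\big\{1,\ |\Gamma(R)-V(R)|+n^{-1/2}\|D(R)\|_{\op}\big\}.
\]
From now on $R$ is random and contains each patient independently with probability $1-\epsilon$. Put $\eta=n^{-1/20}$, and let $\omega(x)$ be $4\log(\eta+x)/\log\eta-2$, truncated to $[0,1]$. Then $\omega(x)=1$ if $\eta+x\le\eta^{3/4}$, and $\omega(x)=0$ if $\eta+x\ge\eta^{1/2}$.

\begin{algo}[Certified adjustment]\label{alg}\ \\
Input: the data, a learner, and fallback predictions in $[0,1]$ that depend only on $W$.\\
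Step 1: compute the average $\beta$ of $\Delta(R)$ over $R$, with the data held fixed, and set $\chi=\omega(\beta)$.\\
Step 2: keep the learner with probability $\chi$; otherwise replace it by the fallback.\\
Step 3: draw $R$ and compute
\[
\widehat\tau=\frac{T(R)}{(1-\epsilon)n^{1/2}},\qquad
\widehat s=\frac{\max\{V(R),\epsilon\}^{1/2}}{(1-\epsilon)n^{1/2}}.
\]
Step 4: report $\widehat\tau\pm z_{\alpha/2}\widehat s$ and the test $\varphi_n^*=1(\widehat\tau>z_\alpha\widehat s)$.
\end{algo}

\begin{theorem}\label{thm:honest}
Under Assumption \ref{a:rand} alone, for each fixed $K$ and each choice of sign,
\[
\limsup_{n\to\infty}\ \sup\ \pr\{\pm(\widehat\tau-\bar\tau)\ge z_\alpha\widehat s\mid\cP\}\le\alpha,
\]
where the supremum is over all populations, learners and fallbacks. Hence $\varphi_n^*$ is honest, and the interval has uniform asymptotic coverage at least $1-\alpha$.
\end{theorem}

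A preliminary test usually distorts the inference that follows it. Step 2 does not, because deleting one patient changes $\chi$ by $o(n^{-1/2})$ on average, for every data set. The idea of checking stability before using a statistic is reminiscent of \citet{dwork}, and the use of subsample averaging to create stability follows \citet{soloff}.

To describe power, let $c_0=4\var_\nu(Y)/M$ and define the cross-validated prediction error
\[
\cL=n^{-1}\sum_{i=1}^n\{Y_i-\widehat m_i(R)\}^2/v_i .
\]

\begin{theorem}\label{thm:power}
Suppose Assumptions \ref{a:rand} and \ref{a:model} hold and $K>1+1/c_0$.

(i) Uniformly over $\theta$ and over learners,
\[
\Big|E_\theta(\varphi_n^*)-E_\theta\Phi\big[\{(1-\epsilon)n/\cL\}^{1/2}\tau_\theta-z_\alpha\big]\Big|
\le\pr_\theta(\chi<1)+o(1).
\]

(ii) Suppose also that Assumption \ref{a:flat} holds, and let $\gamma>0$. If $K$ is large enough, the learner $g_i(S)=m_i^S$ with a suitable rate $t$ satisfies $\int E_\theta(\varphi_n^*)\,d\Pi_n\ge\cB_n-\gamma$ for all large $n$.
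\end{theorem}

Thus $\cB_n$ is the asymptotic power envelope of honest tests. The prior affects only the power of Algorithm~\ref{alg}, never its validity.

\subsection{Completeness of regression adjustment}\label{sec:complete}

The main result needs neither a prior nor Assumption~\ref{a:flat}.

\begin{theorem}\label{thm:complete}
Suppose Assumptions \ref{a:rand} and \ref{a:model} hold. Suppose that, for each $n$, the laws of $(\cD,X_1,A_1,Y_1)$ under $\theta\in\Theta_n$ form a totally bounded set in total variation. Let $\varphi_n$ be any honest sequence of tests, let $\gamma\in(0,1]$, and put $N=\lfloor(1+\gamma)n\rfloor$.

Then there are an integer $K$ and, for each $n$, a lottery over finitely many learners with the following property. Algorithm \ref{alg}, applied to $N$ patients with a learner drawn from the lottery, is honest, and for all large $n$,
\begin{equation}\label{eq:complete}
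E_\theta(\varphi_n)-\gamma\le
\min\Big[E_\theta(\varphi_N^*),\ E_\theta\Phi\big\{(N/\cL)^{1/2}\tau_\theta-z_\alpha\big\}\Big]
\quad\text{for every }\theta\in\Theta_n .
\end{equation}
\end{theorem}

The covering numbers of the model may grow arbitrarily fast with $n$. The model may contain comparable, partly comparable and badly biased external controls together, and \eqref{eq:complete} holds in all these cases with the same lottery. The competitor $\varphi_n$ may use the treatment labels in any way, whereas the learners never see them.

\begin{remark}
The second bound in \eqref{eq:complete} shows that a powerful honest test implies the existence of an accurate predictor. Suppose $n^{1/2}\tau_\theta=h>0$ on $\Theta_n$ and some honest test attains the classical power $\Phi(h/\sigma_\theta-z_\alpha)$ uniformly. We have
\[
\cL=\sigma_\theta^2+N^{-1}\sum_i\{\widehat m_i(R)-E_\theta(Y_i\mid X_i)\}^2/v_i+o_p(1).
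\]
So \eqref{eq:complete} forces the expectation of the middle term to be uniformly small when $\gamma$ is small. Consistent prediction is therefore necessary for classical efficiency. This is an analogue, for triangular arrays, of a theorem of \citet{klaassen}.
\end{remark}

\section{An Example with Partly Comparable Controls}

Let the outcome be binary and $\pi$ constant, and put $v=\pi(1-\pi)$. The covariate is uniform on $J$ strata, where $n/J\to\lambda\in(0,\infty)$, and the risk difference is $hn^{-1/2}$ in each stratum. Under the prior, the pooled response rates $\mu_1,\ldots,\mu_J$ are independent and uniform on $\{p,1-p\}$, where $0<p<1/2$. A large registry reports a rate $o_j$ for each stratum. Independently across strata, it is comparable, $o_j=\mu_j$, with probability $q$; otherwise $o_j=1-\mu_j$.

A prediction changes only when an outcome from the same stratum is added. Hence $a_{n-1}-a_l\le M(n-l)/J$, and Assumption~\ref{a:flat} holds. By the law of large numbers over strata,
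\[
\sigma_n^2\to\sigma^2(q,\lambda)=v^{-1}E\,\var(Y_0\mid o,P,Y_1,\ldots,Y_P)
\]
in probability. Here $P$ is Poisson with mean $\lambda$, and $Y_0,\ldots,Y_P$ are outcomes from one stratum with registry rate $o$. The best honest power is $\Phi\{h/\sigma(q,\lambda)-z_\alpha\}$, and having no registry corresponds to $q=1/2$.

The optimal prediction is $wo+(1-w)(1-o)$, where $w$ is the posterior probability of comparability given the other trial outcomes in the stratum. Selective borrowing is thus optimal here, provided it takes place inside the predictor. The variance ratio $\sigma^2(1/2,\lambda)/\sigma^2(q,\lambda)$ tends to $1$ as $\lambda\to\infty$, because the trial then learns the rates itself. As $\lambda\to0$ it tends to $\{1-(2q-1)^2(1-2p)^2\}^{-1}$, which is about $1.69$ for $q=0.9$ and $p=0.1$.

\section{Discussion}

The results reconcile the negative and positive findings on external controls. An honest test can gain power from them precisely to the extent that they improve prediction of a held-out trial outcome. No other mechanism gives a first-order gain.

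Several limits should be kept in mind. Honesty in \eqref{eq:honest} is conditional on the enrolled patients. The proof of the bound uses this, and we make no claim about tests that are valid only on average over patient sampling. Validity holds under arbitrary heterogeneity, but power is compared only when the two conditional outcome laws differ by $O(n^{-1/2})$. We have also assumed bounded outcomes and independent assignment. Finally, Algorithm~\ref{alg} is built to establish attainability. It averages over all subsets, our error bounds for it decay slowly, and we have not studied it numerically. A practical version, and an efficiency theory for large effects that cancel on average, remain open.

\newpage
\appendix
\section*{Supplementary Material}

Throughout, $C$ denotes constants that depend only on $(\alpha,\kappa,M,H,\nu)$. Constants $C_K$ and terms $O(\cdot)$ may also depend on $K=1/\epsilon$. Limits are taken as $n\to\infty$ with $K$ fixed, and are uniform over priors. For vectors, $|\cdot|$ is the Euclidean norm and $\langle a,a'\rangle_v=\sum_iv_ia_ia_i'$.

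\section{Technical Proofs and Details}

\subsection{Preliminaries on predictive distributions}\label{sec:prelim}

To serve Theorem~\ref{thm:complete} as well, we work with integers $n\le k\le N\le2n$. Draw $\theta$ from the prior, and then $\cD$ and $N$ patients. Let $W$ include all $N$ covariates, and define $p_i^S,m_i^S,s_i^S,a_l$ accordingly, with $a_N=a_{N-1}$. We omit the superscript when $S=[k]\setminus i$. Put
\[
b=a_k-a_{\lfloor(1-5\epsilon)k\rfloor},\qquad
\sigma^2=k^{-1}\sum_{i\le k}s_i/v_i,\qquad
e_i=(Y_i-m_i)^2/v_i .
\]
Every predictive density lies in $[M^{-1},M]$, so $c_0\le s_i^S/v_i\le C$. Passing to a sample size at which $b$ is small, as we do in \S\ref{sec:pf4}, is a version of the pinning argument of \citet{montanari}.

\begin{lemma}\label{lem:flat}
(i) If $S\subset[k]\setminus i$ and $|S|\ge(1-5\epsilon)k$, then
\[
E\big\{|p_i^S(Y_i)-p_i(Y_i)|+|m_i^S-m_i|+|s_i^S-s_i|\big\}\le Cb^{1/2}.
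\]
(ii) The averages of $e_i$ over $[n]$ and over $[N]$ differ from $\sigma^2$ by at most $Cb^{1/4}+o(1)$ in $L_1$. The average of $s_i/v_i$ over any $l$ given elements of $[k]$ differs from $\sigma^2$ by at most $Cl^{-1/2}$ in $L_1$.
\end{lemma}

\begin{proof}
(i) For almost every $y$, $p_i^S(y)=E\{p_i(y)\mid W,Y_S\}$. Hence $E\int(p_i-p_i^S)^2d\nu\le b$. The claim follows because the outcomes and densities are bounded.

(ii) For bounded exchangeable variables, the average of $l$ of them is within $Cl^{-1/2}$ of the full average in $L_2$. This proves the last claim, and shows that the averages of $e_i$ over $[n]$ and $[k]$ agree up to $o(1)$.

Let $\zeta_i=e_i-s_i/v_i$, so that $E(\zeta_i\mid W,Y_{[k]\setminus i})=0$. For distinct $i,j\le k$, part (i) shows that $\zeta_j$ is within $Cb^{1/2}$ in $L_1$ of its version based on $S=[k]\setminus\{i,j\}$. That version does not involve $Y_i$. Thus $|E\zeta_i\zeta_j|\le Cb^{1/2}$ and $E|k^{-1}\sum_{i\le k}\zeta_i|\le Cb^{1/4}+o(1)$.

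It remains to include the indices $i>k$, which are negligible if $N-k\le n^{1/2}$. Otherwise take $J\subset[k]$ of size $\lfloor\epsilon k\rfloor$. For $i\in J\cup([N]\setminus[k])$, replace $m_i$ by $m_i^{[k]\setminus J}$ in $e_i$, at an $L_1$ cost of $Cb^{1/2}$. The new terms are exchangeable. So the average of $e_i$ over $[N]\setminus[k]$ is within $Cb^{1/2}+o(1)$ of that over $J$, and hence of that over $[k]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bound}}

Apply the next lemma with $k=N=n$. Let $n\to\infty$, and then $K\to\infty$.

\begin{lemma}\label{lem:bound}
Under Assumptions \ref{a:rand} and \ref{a:model}, an honest test that uses $\cD$ and the first $n$ patients has average power at most
\[
E\,\Phi(n^{1/2}\tau_\theta/\sigma-z_\alpha)+Cb^{1/8}+o(1).
\]
\end{lemma}

\begin{proof}
Let $B=(W,Y_{[k]})$. Write $E_A$ for expectation over $A_1,\ldots,A_n$ drawn from the design, with everything else fixed. The average power is $E\,E_A\{\varphi_n\cM(r)\}$.

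\emph{Step 1: a least favourable null.}
Let $G\subset[n]$ contain each patient independently with probability $\epsilon$, independently of $(\theta,B)$. Put
\[
\xi_i=1(i\in G)/\epsilon,\qquad S=[k]\setminus G,\qquad \vartheta=(\theta,W,G,Y_S).
\]
With $\delta(x)=\int y\,r_\theta(x,y)f_\theta(y\mid x)\,d\nu(y)$, define
\[
\tau_G=\frac1{|G|}\sum_{i\in G}\delta(X_i),\qquad
\sigma_G^2=\frac1{|G|}\sum_{i\in G}\frac{s_i^S}{v_i},\qquad
c=\frac{\tau_G+n^{-5/8}}{\sigma_G^2}.
\]
If $G$ is empty, take $\tau_G=0$ and $\sigma_G^2=c_0$. These are functions of $\vartheta$, and $|c|\le Cn^{-1/2}$. Let $u_i=0$ for $i\notin G$, and for $i\in G$ let
\[
u_i(y)=\frac1\epsilon\Big\{r_\theta(X_i,y)-c\,\frac{(y-m_i^S)p_i^S(y)}{v_if_\theta(y\mid X_i)}\Big\}.
\]
Then $\int u_if_\theta\,d\nu=0$ and $|u_i|\le C\xi_in^{-1/2}$.

Given $\vartheta$, generate a population as follows. For $i\in[n]\setminus G$, set $Y_i(0)=Y_i(1)=Y_i$. For $i\in G$, independently, draw the two potential outcomes from a maximal coupling of the densities $f_\theta\{1+(a-\pi_i)u_i\}$, $a=0,1$. These are positive for large $n$. The two outcomes differ with probability at most $C\epsilon^{-1}n^{-1/2}$, and their mean difference is $\epsilon^{-1}\{\delta(X_i)-cs_i^S/v_i\}$.

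On the event $\epsilon n/2\le|G|\le2\epsilon n$, whose probability tends to one, it follows that
\[
E(\bar\tau\mid\vartheta)\le-n^{-5/8}/2,\qquad \var(\bar\tau\mid\vartheta)\le Cn^{-3/2}.
\]
Hence $\pr(\bar\tau>0\mid\vartheta)\le Cn^{-1/4}$ on that event. If the trial is run on this population, $(\vartheta,B)$ has its original law, and $A$ has conditional density $\cM(u)$ with $u_i=u_i(Y_i)$. Honesty therefore gives, for any function $\lambda$ of $\vartheta$ with $0\le\lambda\le C$,
\begin{equation}\label{eq:null}
E[\lambda E_A\{\varphi_n\cM(u)\}]\le\alpha E\lambda+o(1).
\end{equation}

\emph{Step 2: the null resembles a shift along the leave-one-out residuals.}
Let $x_i=r_i-c(Y_i-m_i)/v_i$ for $i\le n$, so that $|x_i|\le Cn^{-1/2}$. We claim that
\begin{equation}\label{eq:swap}
E\,E_A\big(E[\lambda\{\cM(u)-\cM(x)\}\mid B]\big)^2\le Cb^{1/4}+o(1),
\end{equation}
where the inner expectation is over $(\theta,G)$ with $A$ fixed.

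Let primes denote a copy of $(\theta,G)$ that is conditionally independent given $B$. For vectors with entries $O(n^{-1/2})$,
\[
E_A\{\cM(a)\cM(a')\}=\prod_i(1+v_ia_ia_i')=e^{\langle a,a'\rangle_v}+o(1).
\]
So the left side of \eqref{eq:swap} equals
\[
E\,\lambda\lambda'\big(e^{\langle u,u'\rangle_v}-e^{\langle x,u'\rangle_v}
-e^{\langle u,x'\rangle_v}+e^{\langle x,x'\rangle_v}\big)+o(1).
\]
The exponents are always bounded by $C_K$. They are bounded by $C$, free of $K$, when $|G|,|G'|\le2\epsilon n$ and $|G\cap G'|\le2\epsilon^2n$. This event has probability tending to one. It therefore suffices to prove
\begin{equation}\label{eq:overlap}
E\Big|\sum_iw_i(u_i-x_i)\Big|\le Cb^{1/4}+o(1)
\end{equation}
for $w_i=v_iu_i'$ and for $w_i=v_ix_i'$. In both cases $w$ is independent of $(\theta,G)$ given $B$, and $|w_i|\le Cn^{-1/2}(1+\xi_i')$. The $\xi_i'$ have mean one and are independent of each other and of $(\theta,G,B)$.

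Put $f_i=f_\theta(Y_i\mid X_i)$, $h_i=(Y_i-m_i)p_i(Y_i)/v_i$ and $\psi_i=1/f_i-1/p_i(Y_i)$. Define $h_i^S$ like $h_i$ for $i\in G$. Then
\[
u_i-x_i=(\xi_i-1)r_i-c(\xi_i-1)\frac{h_i}{f_i}-c\,\xi_i\frac{h_i^S-h_i}{f_i}-c\,h_i\psi_i .
\]
We bound the four contributions to \eqref{eq:overlap} after factoring out $|c|\le Cn^{-1/2}$.

Given $(\theta,B,w)$, the first two are sums of $n$ independent centred terms of size $O(1/n)$. They contribute $o(1)$. The third contributes at most
\[
Cn^{-1}\sum_iE(\xi_i|h_i^S-h_i|)\le Cb^{1/2}+o(1),
\]
by Lemma~\ref{lem:flat}(i) applied conditionally on $G$.

For the fourth, Bayes' formula gives, for $i\ne j$,
\[
E(f_i^{-1}\mid B)=\frac1{p_i(Y_i)},\qquad
E(f_i^{-1}f_j^{-1}\mid B)=\frac1{p_j(Y_j)\,p_i^{[k]\setminus\{i,j\}}(Y_i)} .
\]
Hence $E|E(\psi_i\psi_j\mid B)|\le Cb^{1/2}$ by Lemma~\ref{lem:flat}(i). Also $|E(w_iw_j\mid B)|\le C/n$ for $i\ne j$, and $w_i^2\le C_K/n$. Therefore
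\[
E\Big(n^{-1/2}\sum_iw_ih_i\psi_i\Big)^2\le Cb^{1/2}+o(1).
\]
This proves \eqref{eq:overlap}, and so \eqref{eq:swap}. As $\varphi_n$ is a function of $(A,B)$, combining \eqref{eq:null} and \eqref{eq:swap} yields
\begin{equation}\label{eq:null2}
E[\lambda E_A\{\varphi_n\cM(x)\}]\le\alpha E\lambda+Cb^{1/8}+o(1).
\end{equation}

\emph{Step 3: the Neyman--Pearson bound.}
Fix $(\vartheta,B)$ and let $\mu^2=\langle r-x,r-x\rangle_v=c^2\sum_{i\le n}e_i$, with $\mu\ge0$. Under the density $\cM(x)$, $\log\{\cM(r)/\cM(x)\}$ is a sum of independent terms of size $O(n^{-1/2})$. Its mean is $-\mu^2/2+o(1)$ and its variance is $\mu^2+o(1)$. Apply the central limit theorem to the bounded function $\min(e^y,\lambda)$ of this sum. Uniformly in $(\vartheta,B)$, we obtain
\[
E_A\{\cM(r)-\lambda\cM(x)\}_+=\Psi(\mu,\lambda)+o(1),\qquad
\Psi(\mu,\lambda)=\int\{\Phi'(y-\mu)-\lambda\Phi'(y)\}_+\,dy .
\]
The function $\Psi$ is $1$-Lipschitz in $\mu$.

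Now choose $\mu_*=n^{1/2}\tau_\theta/\sigma_G$ and $\lambda=\exp(\mu_*z_\alpha-\mu_*^2/2)$. This $\lambda$ is a bounded function of $\vartheta$, and $\Psi(\mu_*,\lambda)+\alpha\lambda=\Phi(\mu_*-z_\alpha)$. By \eqref{eq:null2},
\[
E\,E_A\{\varphi_n\cM(r)\}\le E\,\Phi(\mu_*-z_\alpha)+E|\mu-\mu_*|+Cb^{1/8}+o(1).
\]
Finally, $n^{1/2}E|\tau_G-\tau_\theta|=o(1)$. By Lemma~\ref{lem:flat}, both $\sigma_G^2$ and $n^{-1}\sum_{i\le n}e_i$ are within $Cb^{1/4}+o(1)$ of $\sigma^2$ in $L_1$. Since $\sigma^2,\sigma_G^2\ge c_0$, both $\mu$ and $\mu_*$ are within $Cb^{1/4}+o(1)$ of $n^{1/2}\tau_\theta/\sigma$ in $L_1$. The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:honest}}

Fix any sequence of populations, learners and fallbacks. Only $A$, $R$ and the coin in Step 2 of the algorithm are random. We drop the argument $R$, and write $\iota_j=1(j\in R)$ and $\delta_j=Y_j(1)-Y_j(0)$. The proof is a weighted form of the method of \citet{stein}.

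\emph{Step 1: stability of the averaged predictions.}
For a fold $I$, let $g_I(S)$ be the vector of its predictions and $D_I$ the corresponding rows of $D$. Let $\Sigma_I$ be the covariance matrix of $g_I(S)$ over the subsample $S$, with the data and $R$ fixed.

For $i\in I$ and $j\in R\setminus I$, we have $D_{ij}=\cov_S\{g_i(S),1(j\in S)\}/(1-t)$. The other entries of $D_I$ vanish. The indicators are independent with variance $t(1-t)$, so Bessel's inequality gives $|w^{\top}D_I|^2\le Kw^{\top}\Sigma_Iw$ for all $w$. Consequently
\begin{equation}\label{eq:bag}
\|D\|_F^2\le Kn,\qquad \|D\|_{\op}^2\le K\sum_I\|\Sigma_I\|_{\op}.
\end{equation}
In particular, $n^{-1/2}\|D\|_{\op}\le C_K\Delta$.

\emph{Step 2: the weight $\chi$ varies slowly.}
Let $\beta_j$ be the average of $\Delta(R\setminus j)$ over $R$, and let $\chi_j=\omega(\beta_j)$. Neither depends on $A_j$. Put $L=\log(1/\eta)$.

With the data fixed, tilt the law of $R$ by the density $\{\eta+\Delta(R)\}/(\eta+\beta)$. The relative entropy of the tilted law is at most $2L$ for large $n$. Under it, $j\notin R$ has probability $\epsilon q_j$, where $q_j=(\eta+\beta_j)/(\eta+\beta)$. Relative entropy with respect to a product measure is at least the sum of the marginal relative entropies. By Pinsker's inequality, $\sum_j(q_j-1)^2\le K^2L$.

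Separating the cases $|q_j-1|\le1/2$ and $|q_j-1|>1/2$ gives
\[
|\chi-\chi_j|\le\min(1,4|\log q_j|/L)\le8|q_j-1|/L+4(q_j-1)^2 .
\]
Thus, for every data set,
\begin{equation}\label{eq:slow}
n^{-1/2}\sum_j|\chi-\chi_j|\le8KL^{-1/2}+4K^2Ln^{-1/2}\to0 .
\end{equation}
Since $\chi>0$ implies $\beta\le\eta^{1/2}$, we also have $E(\chi\Delta)=E(\chi\beta)\le\eta^{1/2}$.

\emph{Step 3: a Stein identity.}
Let
\[
\widetilde U_j=\iota_jU_j-(1-\epsilon)n^{-1/2}\delta_j,\qquad
\widetilde T=\sum_j\widetilde U_j=T-(1-\epsilon)n^{1/2}\bar\tau .
\]
Then $|\widetilde U_j|\le Cn^{-1/2}$, and $\widetilde U_j$ has mean zero given $\{(A_i,\iota_i):i\ne j\}$. Within a fold, the $\widetilde U_j$ are independent given the variables of the other folds. Hence $E\widetilde T^2\le C_K$. Put
\[
d_j=T-T(R\setminus j)=\iota_jU_j-n^{-1/2}\sum_i\iota_iZ_iD_{ij}/v_i,\qquad V_j=V(R\setminus j).
\]
For $i$ in a given fold, $D_{ij}$ is determined by the other folds. The same conditioning, together with \eqref{eq:bag}, gives $E\sum_jd_j^2\le C_K$.

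Next, substitute $U_i(R\setminus j)=U_i+n^{-1/2}Z_iD_{ij}/v_i$ into $V_j$ and apply the Cauchy--Schwarz inequality over $j$. Since $\sum_iU_i^2\le C$,
\[
\sum_j|V-V_j|\le C\big(1+\|D\|_{\op}+n^{-1}\|D\|_F^2\big)\le C_K(1+n^{1/2}\Delta).
\]

Let $F(y,v)$ be bounded with bounded first and second derivatives. The variable $\chi_jF(\widetilde T-d_j,V_j)$ does not depend on $(A_j,\iota_j)$, so its product with $\widetilde U_j$ has mean zero. Subtract these products from $E\{\chi\widetilde TF(\widetilde T,V)\}$ and expand $F$. The result is
\begin{equation}\label{eq:stein}
E\{\chi\widetilde TF(\widetilde T,V)\}=E\Big\{\chi\,\partial_yF(\widetilde T,V)\sum_j\widetilde U_jd_j\Big\}+o(1),
\end{equation}
because the remainder is at most a constant times
\[
n^{-1/2}E\sum_j\big(|\chi-\chi_j|+d_j^2+\chi|V-V_j|\big)=o(1).
\]

It remains to evaluate
\[
\sum_j\widetilde U_jd_j=\Gamma-\frac{1-\epsilon}{n^{1/2}}\sum_j\delta_j\iota_jU_j+(1-\epsilon)\sum_IJ_I,
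\qquad
J_I=\frac1n\sum_{i\in I}\frac{\iota_iZ_i(D\delta)_i}{v_i}.
\]
We treat the three terms in turn.

First, $\Gamma-V$ is bounded in $L_2$, and $|\Gamma-V|\le\Delta(1+|\Gamma-V|)$. Hence $E(\chi|\Gamma-V|)\le C_K\{E(\chi\Delta)\}^{1/2}\to0$.

Second, by conditioning within folds, the middle term equals $-s^2+O(n^{-1/2})$ in $L_2$. Here $s^2=(1-\epsilon)^2n^{-1}\sum_j\delta_j^2$ is not random.

Third, let $b_I=n^{-1}|D_I\delta|\le C_K\Delta$, which is determined by the other folds. Then $E(J_I/b_I)^2\le C$, with $0/0=0$. So $E(\chi|J_I|)\le C\{E(\chi b_I^2)\}^{1/2}\to0$.

Therefore \eqref{eq:stein} becomes
\begin{equation}\label{eq:stein2}
E\big[\chi\{\widetilde TF(\widetilde T,V)-(V-s^2)\,\partial_yF(\widetilde T,V)\}\big]\to0 .
\end{equation}

\emph{Step 4: conclusion.}
Pass to a subsequence along which $s^2$ converges to a limit $s_\infty^2$, and the $\chi$-weighted law of $(\widetilde T,V)$ converges weakly to a finite measure $Q$. This is possible because $V$ is bounded and $E\widetilde T^2\le C_K$. These bounds also justify taking limits in \eqref{eq:stein2}.

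Take $F(y,v)=e^{\mathrm{i}uy}F_0(v)$ with $F_0$ smooth. For $Q$-almost every $v$, the conditional characteristic function $\phi_v$ of the first coordinate then satisfies
\[
\phi_v'(u)=-(v-s_\infty^2)u\,\phi_v(u).
\]
As $\phi_v$ is bounded, $v\ge s_\infty^2$ and the conditional law is $N(0,v-s_\infty^2)$. The set $\{\pm y\ge z_\alpha\max(v,\epsilon)^{1/2}\}$ is closed and $z_\alpha>0$, so along the subsequence
\[
\limsup E\big[\chi\,1\{\pm\widetilde T\ge z_\alpha\max(V,\epsilon)^{1/2}\}\big]\le\alpha\lim E\chi .
\]
For the fallback, $D=0$ and $\Gamma=V$. The weight $1-\chi$ also satisfies \eqref{eq:slow}. The same argument, along a further subsequence, bounds the contribution of the fallback by $\alpha\lim E(1-\chi)$. The two bounds add to $\alpha$. \qed

\subsection{Proof of Theorem \ref{thm:power}}

\emph{Part (i).}
Under $\theta$, condition on $(W,Y,R)$. The predictions are then fixed. By \eqref{eq:M}, the $Z_i$ are independent with means $v_ir_i$ and variances $v_i\{1+O(n^{-1/2})\}$. Thus $T$ is a sum of independent terms of size $O(n^{-1/2})$. Its conditional mean is $T_0$ and its conditional variance is $V_0+o(1)$, where
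\[
T_0=n^{-1/2}\sum_{i\in R}r_i(Y_i-\widehat m_i),\qquad
V_0=n^{-1}\sum_{i\in R}(Y_i-\widehat m_i)^2/v_i .
\]
Moreover $V=V_0+o_p(1)$.

Given $W$ and the other folds, the pairs $(\iota_i,Y_i)$ in one fold are independent. Also $E(r_i\mid X_i)=0$ and $E(r_iY_i)=\tau_\theta$. Chebyshev's inequality in each fold gives
\[
T_0=(1-\epsilon)n^{1/2}\tau_\theta+o_p(1),\qquad
V_0=(1-\epsilon)\cL+o_p(1),\qquad
\cL\ge c_0-o_p(1),
\]
uniformly in $\theta$ and the learner. Since $(1-\epsilon)c_0>\epsilon$, the floor on $V$ is inactive with probability tending to one. The central limit theorem gives the stated power when the learner is always kept. The fallback is used with probability at most $\pr_\theta(\chi<1)$. This proves (i).

For part (ii) we return to the setting of \S\ref{sec:prelim}. We must show that the Bayes predictor passes the diagnostic, whatever the prior. The idea is that, if it did not, a search over slightly altered training sets would beat it using only $o(n)$ further outcomes.

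\begin{lemma}\label{lem:stable}
Apply Algorithm \ref{alg} to $N$ patients with $g_i(S)=m_i^{S\cap[k]}$. For every prior there is a rate $t\in[1-2\epsilon,1-\epsilon]$ such that, averaging over the prior,
\[
\pr(\chi<1)=o(1),\qquad E|\cL-\sigma^2|\le Cb^{1/4}+o(1).
\]
\end{lemma}

\begin{proof}
For a fold $I$, only the part of the subsample in $O=[k]\setminus I$ matters, and we now call this part $S$. Unconditionally, $S$ contains each element of $O$ independently with probability $t(1-\epsilon)$. So $|S|\ge(1-5\epsilon)k$ with probability tending to one. Lemma~\ref{lem:flat}(i) and Jensen's inequality give $E|\widehat m_i-m_i|\le Cb^{1/2}+o(1)$. The second claim follows from Lemma~\ref{lem:flat}(ii), for every $t$.

\emph{Step 1: choice of $t$.}
Let $\ell_l=E(s_i^{S'}/v_i)$ for any $S'\not\ni i$ with $|S'|=l$. This is the Bayes prediction risk from $l$ outcomes, and it is bounded and nonincreasing in $l$. Put $j=\lceil n^{3/4}\rceil$. A binomial probability with $|O|$ trials integrates to $1/(|O|+1)$ over the success probability. Therefore the average over $t\in[1-2\epsilon,1-\epsilon]$ of $E(\ell_{|S|}-\ell_{|S|+j})$ is at most
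\[
C_Kn^{-1}\sum_l(\ell_l-\ell_{l+j})\le C_Kj/n .
\]
Summing over the folds, we can choose $t$ so that, for every fold,
\begin{equation}\label{eq:drop}
E(\ell_{|S|}-\ell_{|S|+j})=O(n^{-1/4}).
\end{equation}

\emph{Step 2: an unstable direction gives a better predictor nearby.}
Fix a fold $I$ and write $g(S)=g_I(S)$. For a fixed vector $a\in[0,1]^I$, define the loss
\[
\Lambda(a)=|I|^{-1}\sum_{i\in I}E_\theta\{(Y_i-a_i)^2\mid X_i\}/v_i .
\]
Then $E\Lambda\{g(S)\}=E\ell_{|S|}$. Since $1/v_i\ge4$, for every unit vector $w$,
\begin{equation}\label{eq:mid}
\Lambda\Big(\frac{a+a'}2\Big)\le\frac{\Lambda(a)+\Lambda(a')}2-\frac{\{w^{\top}(a-a')\}^2}{|I|}.
\end{equation}
Let $\rho=\lceil(6N\log N)^{1/2}\rceil$. Let $\Lambda_*$ be the minimum of $\Lambda[\{g(S_1)+g(S_2)\}/2]$ over pairs $S_1,S_2\subset O$ within Hamming distance $\rho$ of $S$.

Condition on $(\theta,W,Y,R)$, so that $S$ has a product law. Let $w$ be a leading unit eigenvector of $\Sigma_I$. Group the subsets of $O$ into $O(N^2)$ cells by rounding $\Lambda\{g(\cdot)\}$ and $|I|^{-1/2}w^{\top}g(\cdot)$ to multiples of $1/N$. Cells of probability less than $N^{-3}$ have total probability $O(1/N)$.

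We use the inequality of \citet{mcdiarmid}: a function of at most $N$ independent variables, which changes by at most $1$ when one variable changes, exceeds its mean by $y$ with probability at most $e^{-2y^2/N}$, and likewise for the lower tail. Apply it to the Hamming distance from a cell of probability at least $N^{-3}$. The lower tail bounds the mean distance by $\rho/2$. The upper tail then shows that the distance exceeds $\rho$ with probability at most $N^{-3}$. So, with probability $1-O(1/N)$, the set $S$ is within distance $\rho$ of all such cells.

On that event, $\Lambda_*$ is at most $O(1/N)$ plus the average of the right side of \eqref{eq:mid} over two independent draws of $g(S)$. That average is the conditional mean of $\Lambda\{g(S)\}$ minus $2\|\Sigma_I\|_{\op}/|I|$. Taking expectations,
\begin{equation}\label{eq:gain}
E\Lambda_*\le E\ell_{|S|}-2E\|\Sigma_I\|_{\op}/|I|+O(1/N).
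\end{equation}

\emph{Step 3: the better predictor can be found.}
We build a list of predictors from $(W,S,Y_S)$ and independent randomness. There are at most $Q=(N+1)^{2\rho}$ admissible pairs $(S_1,S_2)$. For each pair, replace the at most $2\rho$ outcomes in $(S_1\cup S_2)\setminus S$ by independent draws from $\nu$, and record $\{g(S_1)+g(S_2)\}/2$. Repeat this $\lceil N^2QM^{2\rho}\rceil$ times for each pair. The logarithm of the length of the list is $O(n^{1/2}\log^{3/2}n)$. Let $\Lambda_{\min}$ be the least loss in the list.

Condition on $(\theta,W,S,Y_S)$, and suppose that $\Lambda_*\le y$ has probability at least $1/N$. Then some fixed pair has loss at most $y$ with probability at least $1/(NQ)$ when the true outcomes are used. Those outcomes are independent with densities at most $M$. So each repetition for that pair has loss at most $y$ with probability at least $1/(NQM^{2\rho})$, and $\Lambda_{\min}\le y$ with probability at least $1-e^{-N}$. Hence, for every $y$,
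\[
\pr(\Lambda_{\min}>y)\le\pr(\Lambda_*>y)+N^{-1}+e^{-N}.
\]
The losses are bounded, so $E\Lambda_{\min}\le E\Lambda_*+O(1/N)$.

Now draw $J\subset I$ of size $j$ uniformly at random. Let $\widehat a$ minimize $j^{-1}\sum_{i\in J}(Y_i-a_i)^2/v_i$ over the list. Given $(\theta,W)$, the list is independent of $(J,Y_I)$. By the inequalities of \citet{hoeffding} for independent sums and for sampling without replacement, each of these averages is sub-Gaussian about $\Lambda(a)$ with variance factor $C/j$. The maximal inequality over the list gives
\[
E\Lambda(\widehat a)\le E\Lambda_{\min}+O(n^{-1/8}\log^{3/4}n).
\]
On the other hand, $\widehat a$ uses only $W$, $Y_{S\cup J}$ and independent randomness. For each $i\in I\setminus J$ its risk is at least the Bayes risk, so
\[
E\Lambda(\widehat a)\ge E\ell_{|S|+j}-O(j/n).
\]
Combining these bounds with \eqref{eq:drop} and \eqref{eq:gain} gives $E\|\Sigma_I\|_{\op}=O(n^{8/9})$. By \eqref{eq:bag}, $N^{-1/2}E\|D\|_{\op}=O(n^{-1/18})$.

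\emph{Step 4: the diagnostic is small.}
We have
\[
\Gamma-V=-\frac1N\sum_{i,j\in R}\frac{Z_iZ_jD_{ij}(Y_j-\widehat m_j)}{v_iv_j},\qquad D_{ii}=0 .
\]
Fix $(W,Y,R)$. If $A$ is drawn from the design, this has second moment at most $CN^{-2}\|D\|_F^2=O(1/n)$. The true conditional density $\cM(r)$ has bounded second moment under the design. So $E|\Gamma-V|=O(n^{-1/2})$ by the Cauchy--Schwarz inequality.

Thus $E\beta=E\Delta=O(n^{-1/18})=o(\eta)$. For large $n$, $\beta\le\eta$ implies $\chi=1$, and Markov's inequality completes the proof.
\end{proof}

\emph{Part (ii).}
Since $\sigma^2\ge c_0$, for $0\le y\le C$ we have
\begin{equation}\label{eq:lip}
|\Phi(y/\cL^{1/2}-z_\alpha)-\Phi(y/\sigma-z_\alpha)|\le C|\cL-\sigma^2| .
\end{equation}
Take $k=N=n$. By part (i), Lemma~\ref{lem:stable} and \eqref{eq:lip}, the average power is at least $\cB_n-C\epsilon-Cb^{1/4}-o(1)$. Under Assumption~\ref{a:flat}, this is eventually at least $\cB_n-\gamma$ if $K$ is large. \qed

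\subsection{Proof of Theorem \ref{thm:complete}}\label{sec:pf4}

Theorem~\ref{thm:honest} is uniform over learners, so every lottery is honest. Take $K>\max(6,4/\gamma,1+1/c_0)$. Then $(1-\epsilon)N\ge n$ for large $n$. For a learner $g$ on $N$ patients, define
\[
\mathcal U(\theta,g)=E_\theta\Phi\big[\{(1-\epsilon)N/\cL\}^{1/2}\tau_\theta-z_\alpha\big]-\pr_\theta(\chi<1).
\]
By Theorem~\ref{thm:power}(i), both quantities in the minimum in \eqref{eq:complete} are at least the lottery average of $\mathcal U(\theta,g)$ minus $o(1)$, uniformly in $\theta$.

Let $\Pi$ be any finitely supported prior. Consider values of $k$ between $n$ and $N$ spaced $\lceil11\epsilon n\rceil$ apart. For large $n$ there are at least $\gamma/(12\epsilon)$ of them, and the intervals $[\lfloor(1-5\epsilon)k\rfloor,k]$ are disjoint. Because $a_l$ is nondecreasing and bounded by $M$, one of these $k$ has
\[
b\le12M\epsilon/\gamma .
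\]
Let $g_\Pi$ be the learner of Lemma~\ref{lem:stable} for this $k$. Using Lemma~\ref{lem:stable}, \eqref{eq:lip} and $\tau_\theta\ge0$, and then Lemma~\ref{lem:bound},
\begin{align*}
\int\mathcal U(\theta,g_\Pi)\,d\Pi
&\ge E\,\Phi(n^{1/2}\tau_\theta/\sigma-z_\alpha)-Cb^{1/4}-o(1)\\
&\ge\int E_\theta(\varphi_n)\,d\Pi-Cb^{1/8}-o(1).
\end{align*}
The constant $C$ is free of $K$, and the $o(1)$ terms are uniform in $\Pi$. Fix $K$ so large that $C(12M\epsilon/\gamma)^{1/8}\le\gamma/4$. Then, for all large $n$,
\begin{equation}\label{eq:game}
\inf_\Pi\ \sup_g\int\{\mathcal U(\theta,g)-E_\theta(\varphi_n)\}\,d\Pi\ge-\gamma/3 .
\end{equation}

By total boundedness, there is a finite set $\Theta'\subset\Theta_n$ that approximates every $\theta\in\Theta_n$ to within $1/n$ in total variation for the law of $\cD$ and $N$ patient records. The vectors $\{\mathcal U(\theta,g)-E_\theta(\varphi_n)\}_{\theta\in\Theta'}$, as $g$ varies, form a bounded subset of a finite-dimensional space. Its convex hull must meet the open orthant in which all coordinates exceed $-\gamma/2$. Otherwise a separating hyperplane would give a prior on $\Theta'$ that violates \eqref{eq:game}. A point of the convex hull is a lottery over finitely many learners. Under this lottery the average of $\mathcal U(\theta,g)$ exceeds $E_\theta(\varphi_n)-\gamma/2$ for all $\theta\in\Theta'$.

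Finally, pass from $\theta\in\Theta_n$ to its approximation in $\Theta'$. Expectations of statistics with values in $[0,1]$ change by at most $1/n$, and $\tau_\theta=E_\theta(Z_1Y_1/v_1)$ changes by $O(1/n)$. Since $\cL\ge c_0/2$ with probability tending to one, $\mathcal U(\theta,g)$ changes by $o(1)$, uniformly in $g$. Hence \eqref{eq:complete} holds for every $\theta\in\Theta_n$ when $n$ is large. \qed

\end{document}
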